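\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\id}{\textnormal{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cob}{\mathcal{C}ob^{d}_{0}}
\newcommand{\fuk}{\mathcal{F}uk^{d}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\Lag}{\mathcal{L}^{\ast}_{d}}

\begin{document}

\title[Equivariance by fragmentation.]{Equivariance of the Lagrangian cobordism functor by fragmentation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
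Charette and Cornea proved that the Biran--Cornea functor, from Lagrangian cobordisms to cone decompositions in the derived Fukaya category, commutes with the actions of the fundamental groupoid of $Ham(M)$. We give a short proof of their theorem that introduces no moduli space. Both actions are trivial on a Lagrangian that an isotopy does not move, and a partition of unity reduces every isotopy to this case.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^{2n},\omega)$, $n\geq 1$, denotes a symplectic manifold. If it is not closed, we assume it to be tame at infinity.

\medskip

A path $\mathbf{g}=\{g_t\}$ in $Ham(M)$ relates the Lagrangians $g_0(L)$ and $g_1(L)$ in two ways. It gives a cobordism between them, the Lagrangian suspension \cite{Po}. It also gives an invertible class $\xi(\mathbf{g},L)\in HF(g_0(L),g_1(L))$, the relative Seidel element \cite{Se1,Se2,HL}. Charette and Cornea \cite{CC} organized these constructions into two actions, $\Sigma$ and $\tS$, of the fundamental groupoid $\Pi(Ham(M))$, and showed that the functor $\tF$ of Biran and Cornea \cite{BC2} carries one to the other. This note gives a new proof of their result.

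\begin{mainthm}[Charette--Cornea]\label{thm:main}
The two composite functors in the square below are equal.
\begin{equation}\label{eq:main}
\begin{aligned}
\xymatrix{
\Pi(Ham(M))\times \cob(M) \ar[rr]^-{\Sigma}\ar[d]_{\id\times\tF} && \cob(M)\ar[d]^{\tF}\\
\Pi(Ham(M))\times T^{S}D\fuk(M)\ar[rr]^-{\tS} && T^{S}D\fuk(M)}
\end{aligned}
\end{equation}
\end{mainthm}

Here $\cob(M)$ is the category of monotone Lagrangian cobordisms, and $T^{S}D\fuk(M)$ is the category of cone decompositions in the monotone derived Fukaya category. The hypotheses are those of \cite{CC}.

The substance of the theorem is that $\tF$ sends the suspension of $L$ along $\mathbf{g}$ to $\xi(\mathbf{g},L)$. The proof in \cite{CC}, which goes back to Charette's thesis \cite{Ch}, is analytic. A PSS argument first rewrites $\xi(\mathbf{g},L)$ in terms of strips with a moving boundary. A chain homotopy between the strip map and the cobordism map is then built from curves in $\C\times M$ whose boundary moves along a non-horizontal family of cobordisms. Compactness and regularity must be established for these curves.

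Our proof needs neither step, and it evaluates $\tF$ only on product cobordisms. Call $\mathbf{g}$ \emph{stationary on $L$} if the submanifold $g_t(L)$ does not depend on $t$. For such a path the suspension is a product and $\xi(\mathbf{g},L)$ is the unit, so the two sides agree. Since both sides are natural in $L$, they also agree when $\mathbf{g}$ is stationary on some Hamiltonian image of $L$. But paths of this last kind generate $\Pi(Ham(M))$.

\medskip

The same reasoning characterizes the relative Seidel element by its formal properties.

\begin{maincor}[of the proof]\label{cor:unique}
Suppose that a class $\sigma(\mathbf{g},L)\in HF(g_0(L),g_1(L))$ is given for each Lagrangian $L$ in $\cob(M)$ and each morphism $\mathbf{g}$ of $\Pi(Ham(M))$, so that:
\begin{itemize}
\item[i.] $\sigma(\mathbf{g}'\circ\mathbf{g},L)=\sigma(\mathbf{g}',L)\circ\sigma(\mathbf{g},L)$ for composable paths;
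\item[ii.] $\sigma(f\mathbf{g}h,L)=f_{\ast}\,\sigma(\mathbf{g},h(L))$ for $f,h\in Ham(M)$;
\item[iii.] $\sigma(\mathbf{g},L)$ is the unit if $\mathbf{g}$ is stationary on $L$.
\end{itemize}
Then $\sigma=\xi$.
\end{maincor}

\begin{rem}
a. We take from Floer theory the constructions of $\tF$ and $\tS$, without which the theorem cannot be stated. No result comparing the two is assumed. The relation between $\tS$ and the quantum homology of $M$ (see \cite{HLL} and the top square of \cite[Corollary 2]{CC}) is a separate statement that we neither use nor reprove.

b. The generation statement, Lemma \ref{lem:frag}, is a variant of Banyaga's fragmentation lemma \cite{Ba}, and its proof uses the same cutoff idea. Reducing an identity to small supports is a classical device in the study of diffeomorphism groups. The definition of $\Sigma$, and Steps 1 and 2 of our proof, come from \cite{CC}. What is new, to our knowledge, is that naturality and fragmentation can replace the comparison of moduli spaces.

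c. In related work, Oh and Tanaka \cite{OT} compare the disk and strip definitions of continuation maps in Liouville manifolds by analytic means, and Hicks \cite{Hi} uses the suspension to define continuation maps.
\end{rem}

In \S\ref{sec:terms} we recall the terms of diagram (\ref{eq:main}) and check directly that $\Sigma$ is a functor. Theorem \ref{thm:main} and Corollary \ref{cor:unique} are proved in \S\ref{sec:commut}. In \S\ref{sec:example} we illustrate the method on the sphere.

\section{The terms of diagram (\ref{eq:main}).}\label{sec:terms}

\subsection{The categories}

\subsubsection{The fundamental groupoid.}
We abbreviate $\Pi(Ham(M))$ to $\Pi$. Its objects are the Hamiltonian diffeomorphisms of $M$, taken with compact support if $M$ is open. A morphism $\mathbf{g}:g_0\to g_1$ is a smooth Hamiltonian path up to smooth homotopy with fixed ends. The composite $\mathbf{g}'\circ\mathbf{g}$ runs first through $\mathbf{g}$ and then through $\mathbf{g}'$. For $f,h\in Ham(M)$ we write $f\mathbf{g}h$ for the path $\{fg_th\}$. Our sign convention is $\omega(-,X^{G})=dG$.

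\subsubsection{Cobordisms.}
The definitions are those of \cite{BC1,BC2}. Fix a monotonicity constant and $d\in\Z_2$. The class $\Lag(M)$ consists of the closed connected Lagrangians $L$ that are monotone with this constant, have minimal Maslov number at least $2$, and satisfy three further conditions: the mod $2$ count of Maslov $2$ disks through a point is $d$, the quantum homology $QH(L)$ is nonzero, and $\pi_1(L)\to\pi_1(M)$ is trivial. This class is preserved by $Ham(M)$.

An object of $\cob(M)$ is a finite ordered family $X=(L_1,\dots,L_r)$ of such Lagrangians. The empty Lagrangian is allowed, and is dropped from longer families. Give $\R^2\times M$ the form $dx\wedge dy\oplus\omega$. A cobordism $V:X\to Y$ is a compact Lagrangian in $[0,1]\times\R\times M$ that coincides with $\coprod_j[0,1]\times\{j\}\times L_j$ near $x=1$, and with the corresponding union for $Y$ near $x=0$. Thus cobordisms run from right to left. They are subject to the same conditions on monotonicity, on $d$ and on $\pi_1$, and their ends are extended horizontally to infinity.

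A \emph{horizontal isotopy} of $V$ is a Hamiltonian isotopy of $\R^2\times M$, possibly with noncompact support, that moves the ends of $V$ within themselves at bounded speed. The morphisms of $\cob(M)$ are the horizontal isotopy classes of sums of cobordisms with one right end, where a sum is formed by stacking the summands vertically. One composes by gluing along the ends and rescaling the width. The identity of $L$ is $[0,1]\times\{1\}\times L$.

\subsubsection{Cone decompositions.}
The derived Fukaya category $D\fuk(M)$ is ungraded, linear over $\Z_2$, and generated by $\Lag(M)$. The morphisms from $L$ to $L'$ form the Floer homology $HF(L,L')$. The unit of $HF(L,L)$ is the class that counts rigid perturbed holomorphic disks with one boundary puncture and with boundary on $L$. Different choices of auxiliary data give categories related by comparison equivalences. These are the identity on Lagrangians and are canonical up to isomorphism. See \cite[\S\S8--10]{Se2}, and \cite{BC2} for the monotone case.

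The objects of $T^{S}D\fuk(M)$ are finite ordered families of objects of $D\fuk(M)$. A morphism $x\to(y_1,\dots,y_q)$ is an equivalence class of presentations of $x$ as an iterated cone with factors $y_1,\dots,y_q$. For $q=1$ this is just an isomorphism $x\to y_1$. A general morphism is a juxtaposition $\Psi_1\oplus\dots\oplus\Psi_m$ of such morphisms \cite{BC2}.

\subsection{The functors}

\subsubsection{The functor $\tF$.}
The main theorem of \cite{BC2} provides a monoidal functor
$$\tF:\cob(M)\to T^{S}D\fuk(M),\qquad \tF(L)=L .$$
The value $\tF(V)$ is obtained from counts of polygons in $\R^2\times M$ with boundary on $V$ and on products $\gamma\times N$, where $\gamma$ is a plane curve and $N\in\Lag(M)$. Under the comparison equivalences it is independent of the auxiliary data \cite[\S\S3--4]{BC2}. We need no formula for it.

\subsubsection{The functor $\tS$.}
This is Seidel's construction \cite[\S10]{Se2}, in the monotone form used in \cite[\S2.2]{CC}. An element $g\in Ham(M)$ pushes forward Lagrangians, auxiliary data and curves. This \emph{transport} is an isomorphism onto the Fukaya category built from the pushed-forward data. Following it by the comparison equivalence gives a functor $g_{\ast}$ on $D\fuk(M)$, and on $T^{S}D\fuk(M)$, with $g_{\ast}L=g(L)$.

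A path $\mathbf{g}$ gives a natural isomorphism $(g_0)_{\ast}\to(g_1)_{\ast}$, which depends only on the homotopy class of $\mathbf{g}$ and respects composition of paths. Its component at $L$ is the class
$$\xi(\mathbf{g},L)\in HF(g_0(L),g_1(L))$$
that counts rigid perturbed holomorphic disks $u$ with a boundary puncture at $1$ and with
\begin{equation}\label{eq:moving}
u(e^{-2\pi i t})\in g_t(L),\qquad 0<t<1 .
\end{equation}
Its component at a family $(L_1,\dots,L_r)$ is $\xi(\mathbf{g},L_1)\oplus\dots\oplus\xi(\mathbf{g},L_r)$. These functors and natural isomorphisms make up the bifunctor $\tS$.

\subsubsection{The functor $\Sigma$.}
Parametrize $\mathbf{g}$ by $t\in\R$ so that it is constant for $t\leq\epsilon$ and for $t\geq1-\epsilon$. Let $G$ be any generating Hamiltonian that vanishes for these $t$; we do not normalize it. The suspension map
$$\Phi_G(x,y,p)=\bigl(x,\ y-G_{1-x}(g_{1-x}(p)),\ g_{1-x}(p)\bigr)$$
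is a symplectomorphism of $\R^2\times M$. Indeed, pulling back adds the term $dx\wedge d(G_{1-x}\circ g_{1-x})$ to $\omega$ and subtracts it from $dx\wedge dy$. The map equals $\id\times g_0$ for $x\geq1-\epsilon$ and $\id\times g_1$ for $x\leq\epsilon$. Following \cite{CC}, set $\Sigma(g,X)=g(X)$ and, for $V:X\to Y$,
$$\Sigma(\mathbf{g},V)=[\Phi_G(V)]:g_0(X)\to g_1(Y).$$
The next fact is presupposed by Theorem \ref{thm:main} and appears in \cite{CC}. We include a short proof.

\begin{prop}\label{prop:sigma}
The class $\Sigma(\mathbf{g},V)$ depends only on the classes of $\mathbf{g}$ and $V$, and not on $G$. It defines a functor $\Pi\times\cob(M)\to\cob(M)$ that preserves sums in the second variable.
\end{prop}

\begin{proof}
Conjugation by $\Phi_G$ turns a horizontal isotopy of $V$ into one of $\Phi_G(V)$.

Any two Hamiltonians for homotopic paths are joined by a smooth family $G^s$ that generates a homotopy with fixed ends, with one $\epsilon$ for all $s$. The symplectic isotopy $\Phi_{G^s}\circ\Phi_{G^0}^{-1}$ is the identity for $x\notin(\epsilon,1-\epsilon)$. The closed $1$-forms dual to its velocity therefore vanish on $\{(0,0)\}\times M$, which is a deformation retract of $\R^2\times M$, and so they are exact. The isotopy is thus Hamiltonian and fixes the ends. It carries $\Phi_{G^0}(V)$ to $\Phi_{G^1}(V)$.

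For a constant path we may take $G=0$, so $\Sigma(\id_g,V)=[(\id\times g)(V)]$, and identities are preserved. Gluing $\Phi_{G'}(V')$ to the left of $\Phi_G(V)$ gives the suspension of $V'\circ V$ along $\mathbf{g}'\circ\mathbf{g}$; rescaling the width only reparametrizes the path. Finally, the summands of a sum may be spread far apart vertically over $\epsilon\leq x\leq1-\epsilon$. Since $\Phi_G$ commutes with vertical translations, it then takes their sum to the sum of their images.
\end{proof}

\section{Commutativity of diagram (\ref{eq:main}).}\label{sec:commut}

\subsection{Proof of Theorem \ref{thm:main}}
Put
$$A=\tF\circ\Sigma,\qquad B=\tS\circ(\id\times\tF).$$
Both functors send the object $(g,X)$ to $g(X)$. Call a morphism of $\Pi\times\cob(M)$ \emph{good} if $A$ and $B$ agree on it. A composite of good morphisms is good. We must show that every morphism is good.

\medskip
\noindent\underline{Step 1. Every $(\id_g,V)$ is good.}
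This is transport of structure. Let $\mathfrak{a}$ be the auxiliary data used to compute $\tF(V)$. The symplectomorphism $\id\times g$ covers the identity of the plane and sends $\gamma\times N$ to $\gamma\times g(N)$. It therefore takes $\mathfrak{a}$ to admissible regular data $\mathfrak{a}'$ for $V'=(\id\times g)(V)$, and it identifies each moduli space for $(V,\mathfrak{a})$ with the corresponding one for $(V',\mathfrak{a}')$. So transport sends $\tF(V)$ to the morphism $\tF(V')$ computed with $\mathfrak{a}'$. Applying the comparison equivalence gives $g_{\ast}\tF(V)=\tF(V')$, as required.

\medskip
\noindent\underline{Step 2. Reduction to one Lagrangian.}
For $V:X\to Y$ we have
$$(\mathbf{g},V)=(\id_{g_1},V)\circ(\mathbf{g},\id_X),$$
so by Step 1 it suffices to treat $(\mathbf{g},\id_X)$. If $X=(L_1,\dots,L_r)$, the value of either functor on $(\mathbf{g},\id_X)$ is the sum of its values on the $(\mathbf{g},\id_{L_j})$. For $B$ this is the definition. For $A$ it follows from Proposition \ref{prop:sigma}, since $\tF$ is monoidal. It remains to show that $(\mathbf{g},\id_L)$ is good for a single Lagrangian $L$, which we may assume nonempty.

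\medskip
\noindent\underline{Step 3. If $\mathbf{g}$ is stationary on $L$, then $(\mathbf{g},\id_L)$ is good.}
Let $K=g_t(L)$. The vector field of $G_t$ is tangent to the connected Lagrangian $K$, so $G_t|_K$ is a constant $c(t)$. By Proposition \ref{prop:sigma} we may replace $G$ with $G-c$. Then
$$\Phi_G([0,1]\times\{1\}\times L)=[0,1]\times\{1\}\times K,$$
and hence $A(\mathbf{g},\id_L)=\tF(\id_K)=\id_K$.

On the other side, (\ref{eq:moving}) is now the fixed boundary condition $K$. The count that defines $\xi(\mathbf{g},L)$ is therefore the one that defines the unit of $HF(K,K)$. Thus $B(\mathbf{g},\id_L)=\id_K$ too.

\medskip
\noindent\underline{Step 4. The same holds if $\mathbf{g}$ is stationary on $h(L)$, $h\in Ham(M)$.}
Choose a path $\mathbf{h}$ from the identity to $h$. Since $\Pi$ is a groupoid, $W=\Sigma(\mathbf{h},\id_L):L\to h(L)$ is an isomorphism in $\cob(M)$. In the product category,
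$$(\mathbf{g},\id_L)=(\id_{g_1},W^{-1})\circ(\mathbf{g},\id_{h(L)})\circ(\id_{g_0},W).$$
The outer factors are good by Step 1, and the middle one is good by Step 3.

\medskip

The theorem now follows from an elementary lemma.

\begin{lem}\label{lem:frag}
Let $L\subset M$ be a closed Lagrangian. Every morphism of $\Pi$ is a finite composite of paths, each of which is stationary on $h(L)$ for some $h\in Ham(M)$.
\end{lem}

\begin{proof}
For $p\in L$, take a compactly supported Hamiltonian whose vector field at $p$ is not tangent to $L$. Its flow for a short time gives $h\in Ham(M)$ with $p\notin h(L)$. By compactness there are Hamiltonian images $K_1,\dots,K_{N-1}$ of $L$ whose complements cover $L$. Choose compactly supported functions $\rho_1,\dots,\rho_{N-1}$ whose sum is $1$ near $L$, with $\rho_i=0$ near $K_i$. Put $K_N=L$ and $\rho_N=1-\sum_{i<N}\rho_i$. Then
$$\rho_1+\dots+\rho_N=1,\qquad \rho_i=0\ \text{near }K_i\quad(1\leq i\leq N).$$

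Let $\Pi'\subset\Pi$ consist of the finite composites of paths that are each stationary on some $K_i$. It is a subgroupoid, and it is invariant under the left translations $\mathbf{g}\mapsto f\mathbf{g}$. Given a path $\mathbf{g}$, write $a\sim b$ if the portion of $\mathbf{g}$ from time $a$ to time $b$ lies in $\Pi'$. This is an equivalence relation on the connected space $[0,1]$. To prove $0\sim1$, it is therefore enough to fix $a$ and show that $a\sim b$ for all $b$ near $a$. After a left translation we may assume $g_a=\id$.

Let $G$ generate $\mathbf{g}$, and let $f^i_t$ be the flow of $(\rho_1+\dots+\rho_i)G$ with $f^i_a=\id$. Thus $f^0_t=\id$ and $f^N_t=g_t$. The Hamiltonians of $f^{i-1}$ and $f^i$ coincide on a neighborhood of the compact set $K_i$, so the two flows coincide on $K_i$ for $t$ near $a$. For these $t$, the map $k^i_t=(f^{i-1}_t)^{-1}f^i_t$ fixes $K_i$ pointwise. Moreover $k^i_a=\id$ and
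$$g_t=k^1_tk^2_t\cdots k^N_t .$$

For $b$ near $a$, consider the map $(t_1,\dots,t_N)\mapsto k^1_{t_1}\cdots k^N_{t_N}$ on the cube with opposite corners $(a,\dots,a)$ and $(b,\dots,b)$. Along the diagonal it gives the portion of $\mathbf{g}$ from $a$ to $b$. The diagonal is homotopic, with fixed ends, to the edge path on which $t_1,\dots,t_N$ move from $a$ to $b$ one after another. The $i$-th edge gives the path $t\mapsto f^{i-1}_bk^i_t$, which is stationary on $K_i$. Hence $a\sim b$.
\end{proof}

By Step 4 and the lemma, every $(\mathbf{g},\id_L)$ is a composite of good morphisms. By Step 2, this proves Theorem \ref{thm:main}. \qed

\begin{rem}
The flows $f^1,\dots,f^{N-1}$ have compact support whatever $G$ is. So for open $M$ the lemma also holds for groups $Ham(M)$ defined by a weaker condition at infinity.
\end{rem}

\subsection{Proof of Corollary \ref{cor:unique}}
Let $w\in HF(L,L')$ be an isomorphism. Naturality of $\xi$ reads
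\begin{equation}\label{eq:nat}
(g_1)_{\ast}w\circ\xi(\mathbf{g},L)=\xi(\mathbf{g},L')\circ(g_0)_{\ast}w .
\end{equation}
If $\mathbf{g}$ is stationary on $L'$, then $\xi(\mathbf{g},L')$ is the unit by Step 3, and so
\begin{equation}\label{eq:formula}
\xi(\mathbf{g},L)=\bigl((g_1)_{\ast}w\bigr)^{-1}\circ(g_0)_{\ast}w .
\end{equation}

Now let $\mathbf{h}$ be a path from the identity to $h$, and take $L'=h(L)$ and $w=\sigma(\mathbf{h},L)$. This class is invertible by i and iii. The square $(s,t)\mapsto g_th_s$ shows that $(g_1\mathbf{h})\circ\mathbf{g}=(\mathbf{g}h)\circ(g_0\mathbf{h})$ in $\Pi$. By i and ii, equation (\ref{eq:nat}) therefore holds for this $w$ with $\sigma$ in place of $\xi$. If $\mathbf{g}$ is stationary on $h(L)$, then iii gives (\ref{eq:formula}) for $\sigma$ as well, and hence $\sigma(\mathbf{g},L)=\xi(\mathbf{g},L)$. Lemma \ref{lem:frag} and i extend this equality to every $\mathbf{g}$. \qed

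\section{An example.}\label{sec:example}

Formula (\ref{eq:formula}) and Lemma \ref{lem:frag} express every relative Seidel element in terms of the functors $g_{\ast}$. Here is a case with a single factor, which shows how a nontrivial element arises from a stationary path.

Let $M=S^2\subset\R^3$, let $L$ be the equator $\{x_3=0\}$, and let $g_t$ be the rotation by the angle $\pi t$ about the $x_1$-axis. Then $g_1(L)=L$, and $\mathbf{g}$ is stationary on the great circle $L'=\{x_1=0\}$. The circles $L$ and $L'$ meet in two points $p$ and $q$. There are two lunes in each direction, so the Floer differential vanishes mod $2$ and $p,q$ form a basis of $HF(L,L')$. The rotation $g_1$ preserves both circles and the complex structure, and it exchanges $p$ and $q$.

The ring $HF(L,L)\cong\Z_2[z]/(z^2-1)$ (see \cite{Ha}) has two invertible elements, $1$ and $z$. So exactly two elements of $HF(L,L')$ are isomorphisms. They are nonzero and are permuted by $(g_1)_{\ast}$, which forces them to be $p$ and $q$. Formula (\ref{eq:formula}) with $w=p$ gives
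$$\xi(\mathbf{g},L)=q^{-1}\circ p\neq1,$$
and therefore $\xi(\mathbf{g},L)=z$. By Theorem \ref{thm:main}, the suspension of the equator along a half turn is not horizontally isotopic to the product cobordism. This recovers the case $\R P^1\subset\C P^1$ of the toric examples in \cite[\S4]{CC}.

\end{document}
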